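\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\osc}{\mathrm{osc}}
\begin{document}

\title{Ergodic $G$-BSDEs under partial dissipativity\\ and the optimal dissipativity constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
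We study ergodic backward stochastic differential equations driven by $G$-Brownian motion ($G$-EBSDEs) with a possibly degenerate forward equation. First, we construct a Markovian solution under a Lyapunov condition, assuming dissipativity only in the directions that the noise does not reach. Then we obtain the optimal form of the existence theorem of Hu and Wang: their condition $\eta>(1+\bar\sigma^2)\alpha_1\alpha_2$ can be replaced by $\eta>\eta^*$ for an explicit smaller constant $\eta^*$, and existence fails for every $\eta\le\eta^*$. Finally, under an accessibility condition, we prove uniqueness and the large time convergence of the related fully nonlinear PDE, with an exponential rate if the noise is non-degenerate at one accessible point.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}
Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng \cite{PP}. Their ergodic version, in which a real number $\lambda$ is among the unknowns, was proposed by Fuhrman, Hu and Tessitore \cite{FHT} for a dissipative forward equation with additive noise. Later work has followed two lines. If the noise is non-degenerate, dissipativity is needed only at infinity (see \cite{DHT,HMR,HL}). If the noise is multiplicative and may degenerate, one assumes either that the dissipativity dominates the Lipschitz constant of the generator, as in Richou \cite{R}, or that the generator is concave and the noise has a special form, as in Guatteri and Tessitore \cite{GT}.

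Peng's $G$-expectation \cite{Peng} describes uncertainty about the volatility, and the $G$-BSDEs of Hu, Ji, Peng and Song \cite{HJPS,HJPS1} represent fully nonlinear PDEs. In this framework, Hu and Wang \cite{HW} introduced the $G$-EBSDE: for all $0\le t\le T<\infty$,
\begin{align}\label{E}
Y_t=Y_T&+\int_t^T[f(X^x_s,Z_s)+\gamma^1\lambda]ds+\int_t^T[g_{ij}(X^x_s,Z_s)+\gamma^2_{ij}\lambda]d\langle B^i,B^j\rangle_s\nonumber\\
&-\int_t^TZ_sdB_s-(K_T-K_t).
\end{align}
Here $X^x$ solves a $G$-SDE, $K$ is a decreasing $G$-martingale, and $\gamma^1\in\R$ and the symmetric matrix $\gamma^2$ satisfy $\gamma^1+2G(\gamma^2)<0$. They proved that a solution exists if the forward equation is dissipative with a constant
\begin{equation}\label{B5}
\eta>(1+\bar\sigma^2)\alpha_1\alpha_2,
\end{equation}
where $\alpha_1$ is the Lipschitz constant of the diffusion coefficient $\sigma$, $\alpha_2$ is that of $(f,g)$ in $z$, and $\bar\sigma^2$ is the upper variance of $B$. Cosso, Fuhrman and Pham \cite{CFP} treated degenerate Bellman equations, also under global dissipativity. Weaker confinement has been handled with the help of ellipticity. Bardi and Cesaroni \cite{BC} solved uniformly elliptic ergodic Bellman equations that have a Lyapunov function, and Ma and Zhao \cite{MZ} studied weakly dissipative ergodic control with non-degenerate noise. Recently, Zhao and Zhao \cite{ZZ1,ZZ2} proved exponential ergodicity of weakly dissipative, locally uniformly elliptic $G$-SDEs, which corresponds to $f=g=0$.

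The purpose of this paper is to find out how much dissipativity \eqref{E} needs. We prove that a Markovian solution exists if there is a Lyapunov function and the forward equation contracts in the directions that the noise does not reach (Theorem \ref{main}). Neither ellipticity nor convexity of the generator is assumed. The theorem covers strongly dissipative equations, weakly dissipative non-degenerate ones, and equations of neither kind, such as Langevin dynamics with a non-convex potential and uncertain volatility. It also gives the optimal replacement for \eqref{B5} (Theorem \ref{sharp}). Under the other assumptions of \cite{HW}, existence holds for all data if and only if $\eta>\eta^*$. The constant $\eta^*$ is explicit in every dimension, and for a one-dimensional $B$ it is
\[
\eta^*=\max_{0\le s\le\alpha_1}\max\{\alpha_2s-\underline\sigma^2s^2,\ \bar\sigma^2(\alpha_2s-s^2)\}.
\]
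Unlike the right side of \eqref{B5}, it stays bounded as $\alpha_1\to\infty$. For a standard Brownian motion and $2\alpha_1\ge\alpha_2$ it equals $\alpha_2^2/4$. Moreover, we prove uniqueness of the Markovian solution and large time convergence when some point is accessible under every volatility scenario (Theorem \ref{large}).

As in \cite{FHT,HW}, we let a discount factor vanish. The Lipschitz estimate used there is replaced by a H\"older estimate, which we obtain by shifting the noise of one trajectory while both keep the same volatility scenario. Such shifts come from the asymptotic coupling method for linear Markov semigroups (see \cite{Ha,BKS}). Weighting a distance by a Lyapunov function is an idea of Hairer, Mattingly and Scheutzow \cite{HMS}, and the use of small moments goes back to Khasminskii \cite{Kh}. Our large time argument uses the weighted seminorm of Hairer and Mattingly \cite{HM}, as does \cite{ZZ2}.

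Section 2 collects the facts on $G$-BSDEs that we need. Section 3 contains the estimates for the discounted equation. In section 4 we solve the $G$-EBSDE and determine $\eta^*$, and section 5 gives applications. Three technical proofs are left to the appendix.

\section{Preliminaries}
We use the notation of \cite{HJPS,HW,Peng} and sum over repeated indices $i,j$. Let $B$ be the canonical process on $\Omega=C_0([0,\infty);\R^d)$, which is a $G$-Brownian motion under $\hat{\mathbb E}$. We assume that $G$ is non-degenerate, so that
\[
G(A)=\tfrac12\max_{a\in\Gamma}\tr[aA],
\]
where $\Gamma$ is a compact convex set of symmetric matrices with $0<\underline\sigma^2I_d\le a\le\bar\sigma^2I_d$. Let $\mathfrak S^2_G(0,T)$ be the set of triples with $Y\in S^2_G(0,T)$, $Z\in M^2_G(0,T;\R^d)$ and $K$ a decreasing $G$-martingale, $K_0=0$, $K_T\in L^2_G(\Omega_T)$.

\begin{theorem}[\cite{DHP,DNS}]\label{rep}
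Let $\cP$ be the set of probabilities on $\Omega$ under which $B$ is a martingale with $d\langle B\rangle_t=a_tdt$ and $a_t\in\Gamma$. Then $\cP$ is weakly compact, and $\hat{\mathbb E}[\Xi]=\max_{P\in\cP}E_P[\Xi]$ for $\Xi\in L^1_G(\Omega)$.
\end{theorem}

The forward equation in $\R^n$ is
\[
X^x_t=x+\int_0^tb(X^x_s)ds+\int_0^th_{ij}(X^x_s)d\langle B^i,B^j\rangle_s+\int_0^t\sigma(X^x_s)dB_s.
\]
Throughout the paper we make the Lipschitz assumption of \cite{HW}.
\begin{description}
\item[(A1)] $h_{ij}=h_{ji}$, $g_{ij}=g_{ji}$, and for some $L,\alpha_1,\alpha_2>0$,
\begin{align*}
&|b(x)-b(y)|+\sum_{i,j}|h_{ij}(x)-h_{ij}(y)|\le L|x-y|,\qquad|\sigma(x)-\sigma(y)|\le\alpha_1|x-y|,\\
&|f(x,z)-f(y,z')|+\sum_{i,j}|g_{ij}(x,z)-g_{ij}(y,z')|\le L|x-y|+\alpha_2|z-z'|.
\end{align*}
\end{description}
For $a\in\Gamma$, set
\[
b_a=b+a_{ij}h_{ij},\quad f_a=f+a_{ij}g_{ij},\quad\gamma_a=\gamma^1+a_{ij}\gamma^2_{ij},\quad\kappa_a=\alpha_2\max\{1,a_{11},\dots,a_{dd}\}.
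\]
Then $f_a$ is $\kappa_a$-Lipschitz in $z$, and $\gamma_a\le-\ug$, where $\ug:=-\gamma^1-2G(\gamma^2)>0$. Under a given $P\in\cP$, the subscript $a$ stands for $a_t$. We also define
\begin{align*}
F(x,p,A,l)&=\max_{a\in\Gamma}\{\tfrac12\tr[\sigma a\sigma^TA]+\langle b_a,p\rangle+f_a(x,\sigma^Tp)+\gamma_al\},\\
\cL\phi&=\max_{a\in\Gamma}\{\tfrac12\tr[\sigma a\sigma^TD^2\phi]+\langle b_a,D\phi\rangle+\kappa_a|\sigma^TD\phi|\}.
\end{align*}

Given $\epsilon\in[0,1]$ and $\lambda\in\R$, consider \eqref{E} on $[0,T]$ with $\lambda$ replaced by $\lambda+\epsilon Y_s$. Under each $P\in\cP$ this $G$-BSDE reads
\begin{equation}\label{D}
dY_t=-[f_a(X^x_t,Z_t)+\gamma_a(\lambda+\epsilon Y_t)]dt+Z_tdB_t+dK_t,\qquad Y_T=\Xi.
\end{equation}

\begin{theorem}[\cite{HJPS,HJPS1}]\label{FK}
If $\Xi\in L^p_G(\Omega_T)$ for some $p>2$, then \eqref{D} has a unique solution in $\mathfrak S^2_G(0,T)$. For two terminal values, $\hat{\mathbb E}[|Y_t-Y'_t|^2]\le C_T\hat{\mathbb E}[|\Xi-\Xi'|^2]$. If $\Xi=\varphi(X^x_T)$ with $\varphi$ bounded and Lipschitz, then $Y_t=u(T-t,X^x_t)$, where $u$ does not depend on $T$ and is a continuous viscosity solution of
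\begin{equation}\label{par}
\partial_tu=F(x,Du,D^2u,\lambda+\epsilon u),\qquad u(0,\cdot)=\varphi.
\end{equation}
\end{theorem}

For $P\in\cP$ and a bounded progressively measurable process $\pi$ on $[0,T]$, let $dP^\pi/dP$ be the stochastic exponential of $\int a^{-1}\pi\,dB$ at time $T$. Then $B^\pi=B-\int\pi\,dt$ is a $P^\pi$-martingale with quadratic variation $\int a\,dt$. The moments of $dP^\pi/dP$ and of its inverse are bounded in terms of their order, $T$ and $\sup|\pi|$. We write $\cQ$ for the set of all $P^\pi$ with $|\pi_t|\le\kappa_{a_t}$. The horizon $T$ will be clear from the context. Set
\[
I_t=\exp\Big(\epsilon\int_0^t\gamma_{a_s}ds\Big)\le e^{-\ug\epsilon t}.
\]

\begin{lemma}\label{lin}
Suppose that $(Y^l,Z^l,K^l)\in\mathfrak S^2_G(0,T)$, $l=1,2$, satisfy under each $P\in\cP$
\[
dY^l=-[f_a(X^x,Z^l)+\epsilon\gamma_aY^l+\rho^l]dt+Z^ldB+dK^l,
\]
with square integrable $\rho^l$. Then $I_t(Y^1_t-Y^2_t)+\int_0^tI_s(\rho^1_s-\rho^2_s)ds$ is a $Q$-submartingale for some $Q\in\cQ$.
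\end{lemma}
\begin{proof}
Since $\hat{\mathbb E}[K^1_T]=0$ and $K^1$ decreases, Theorem \ref{rep} gives $P\in\cP$ under which $K^1\equiv0$. Choose $\pi$ parallel to $Z^1-Z^2$, with $|\pi|\le\kappa_a$, such that $f_a(X^x,Z^1)-f_a(X^x,Z^2)=\langle\pi,Z^1-Z^2\rangle$. The process in the statement has differential $I(Z^1-Z^2)dB^\pi-I\,dK^2$. By H\"older's inequality, $(\int_0^T|Z^l|^2dt)^{1/2}$ and $K^2_T$ are $P^\pi$-integrable. So we may take $Q=P^\pi$.
\end{proof}

Note that the triple $(0,0,0)$ satisfies the hypothesis with $\rho=-f_a(X^x,0)$. Our confinement assumption is the following.
\begin{description}
\item[(A2)] There are $V\in C^2(\R^n)$, with $V\ge1$ and $V(x)\to\infty$ as $|x|\to\infty$, and constants $c,c_0,C>0$ such that
\[
\cL V\le c(c_0-V),\qquad|DV|+|\sigma^TDV|+|f(\cdot,0)|+\sum_{i,j}|g_{ij}(\cdot,0)|\le CV.
\]
\end{description}
Evaluation at a minimum point of $V$ shows that $1\le\min V\le c_0$. From now on, $C$ denotes constants that depend only on the data and on $V$, and subscripts indicate any further dependence.

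Under $Q\in\cQ$, the drift of $V(X^x)$ is at most $c(c_0-V(X^x))$. The drift of $\log V(X^x)$ is at most $cc_0$, and its diffusion coefficient is bounded. Hence, for $p\ge1$,
\begin{equation}\label{lyap}
E_Q[V(X^x_t)]\le V_t(x):=e^{-ct}V(x)+c_0(1-e^{-ct}),\qquad E_Q[\sup_{t\le T}V(X^x_t)^p]\le C_{p,T}V(x)^p.
\end{equation}
Let $C_V$ be the space of continuous functions $\varphi$ with $\sup|\varphi|/V<\infty$. The next lemma is proved in the appendix.

\begin{lemma}\label{semi}
Assume \emph{(A2)}. For $\varphi\in C_V$, equation \eqref{D} with $\Xi=\varphi(X^x_T)$ has a unique solution. Set $S^{\epsilon,\lambda}_T\varphi(x):=Y_0$. The maps $S_t=S_t^{\epsilon,\lambda}$ form a semigroup on $C_V$, the function $u(t,x)=S_t\varphi(x)$ is a continuous viscosity solution of \eqref{par}, and $Y_t=u(T-t,X^x_t)$. Moreover,
\begin{align}
|S_t\varphi(x)-S_t\psi(x)|&\le e^{-\ug\epsilon t}\sup_{Q\in\cQ}E_Q[|\varphi-\psi|(X^x_t)],\label{contr}\\
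|S_t0(x)|&\le C(1+|\lambda|)V(x)\int_0^te^{-\ug\epsilon s}ds.\label{zero}
\end{align}
\end{lemma}

\section{$G$-BSDEs with infinite horizon}
In this section we estimate the discounted equation uniformly in the discount. For $x\ne y$, write
\[
r=|x-y|,\qquad\nu=\frac{x-y}r,\qquad\Sigma=\frac{\sigma(x)-\sigma(y)}r,\qquad\xi=\Sigma^T\nu,
\]
so that $|\xi|\le\alpha_1$, and define the bounded function
\[
\Lambda(x,y)=\max_{a\in\Gamma}\Big\{\frac1r\langle\nu,b_a(x)-b_a(y)\rangle+\frac12\tr[\Sigma a\Sigma^T]-\langle a\xi,\xi\rangle+\kappa_a|\xi|\Big\}.
\]
It is the largest drift of $\log|X^x-X^y|$ under the measures in $\cQ$. We ask it to be negative only when the noise is nearly orthogonal to $x-y$.
\begin{description}
\item[(A3)] For each ball in $\R^n$ there is $\delta>0$ such that, for all $x\ne y$ in this ball,
\[
|\sigma(y)^T\nu|\le\delta\quad\Longrightarrow\quad\Lambda(x,y)\le-\delta.
\]
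\end{description}
This holds trivially if $\sigma\sigma^T$ is invertible at every point. We assume (A1)--(A3) in the whole section, and set
\[
U_0=\{V\le2c_0\},\qquad R=2+3\,\mathrm{diam}\,U_0,\qquad\cD=\{(x,y):0<|x-y|<R\}.
\]
Since $|DV|\le CV$, we have $V(y)\le CV(x)$ whenever $|x-y|\le R$.

\begin{lemma}\label{disc}
For each $\epsilon\in(0,1]$ there is a unique $v^\epsilon\in C_V$ with $S^{\epsilon,0}_tv^\epsilon=v^\epsilon$ for all $t$. It satisfies
\begin{equation}\label{out}
|\epsilon v^\epsilon|\le CV,\qquad\min_{U_0}v^\epsilon-CV\le v^\epsilon\le\max_{U_0}v^\epsilon+CV.
\end{equation}
\end{lemma}
\begin{proof}
Let $W_\epsilon=V+2cc_0/(\ug\epsilon)$. By \eqref{lyap}, $E_Q[W_\epsilon(X^x_t)]\le W_\epsilon(x)+cc_0t\le(1+\ug\epsilon t/2)W_\epsilon(x)$. Thus
\begin{equation}\label{We}
e^{-\ug\epsilon t}E_Q[W_\epsilon(X^x_t)]\le e^{-\ug\epsilon t/2}W_\epsilon(x),\qquad Q\in\cQ.
\end{equation}
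By \eqref{contr}, the commuting maps $S_t^{\epsilon,0}$, $t>0$, are strict contractions for the norm $\sup|\varphi|/W_\epsilon$. They have a unique common fixed point $v^\epsilon=\lim_{t\to\infty}S_t^{\epsilon,0}0$, and \eqref{zero} gives $|\epsilon v^\epsilon|\le CV$.

Let $\tau_0$ be the entrance time of $X^x$ in $U_0$. Outside $U_0$ we have $\cL V\le-cV/2$, so $E_Q[V(X^x_t)\mathbf 1_{\tau_0>t}]\le e^{-ct/2}V(x)$. Compare $v^\epsilon(X^x)$ with the zero triple by Lemma \ref{lin}, with no discount and $\rho^1=\epsilon\gamma_av^\epsilon(X^x)$. For some $Q\in\cQ$,
\[
v^\epsilon(x)\le E_Q\Big[v^\epsilon(X^x_{\tau_0\wedge T})+C\int_0^{\tau_0\wedge T}V(X^x_t)dt\Big]\le\max_{U_0}v^\epsilon+C_\epsilon e^{-cT/2}V(x)+CV(x).
\]
Letting $T\to\infty$ gives the upper bound. Exchanging the two triples gives the lower one.
\end{proof}

We now construct the coupling. Let $\beta:\R^{2n}\to\R^d$ be Lipschitz with compact support and $\beta(x,x)=0$. Given $P\in\cP$ and $(x,y)\in\cD$, write $X=X^x$ and let $X'$ be the strong solution of
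\begin{equation}\label{Xp}
dX'_t=b_a(X'_t)dt+\sigma(X'_t)(dB_t+\beta_tdt),\qquad X'_0=y,\qquad\beta_t=\beta(X_t,X'_t).
\end{equation}
Set $r_t=|X_t-X'_t|$ and $\tau=\inf\{t:r_t\ge R\}$. Under $Q=P^\pi\in\cQ$, the drift and diffusion coefficients of $X-X'$ are bounded by $Cr_t$. Therefore $r_t>0$ for all $t$, and
\begin{equation}\label{rT}
E_Q[\sup_{t\le T}r_t^2]\le C_T|x-y|^2.
\end{equation}

\begin{lemma}\label{coup}
There are $\beta$ as above, $\theta\in(0,1)$, $A\ge4c_0/\theta$ and $\mu>0$ with the following property. Let
\[
\Phi(x,y)=|x-y|^\theta(A+V(x)).
\]
For all $(x,y)\in\cD$ and $P^\pi\in\cQ$, the process $e^{\mu(t\wedge\tau)}\Phi(X_{t\wedge\tau},X'_{t\wedge\tau})$ is a $P^\pi$-supermartingale.
\end{lemma}
\begin{proof}
Choose $C_1\ge1$ such that $\Lambda\le C_1$, $\frac12\langle a\xi,\xi\rangle\le C_1$ and $|\langle a\xi,\sigma^TDV\rangle|\le C_1V$ for all $a\in\Gamma$ and $|\xi|\le\alpha_1$. The other constants are chosen in the following order.

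Let $\delta_0$ be given by (A3) for a ball containing the $R$-neighbourhood of $U_0$, and set
\[
A_0=4c_0\max\{1,c/\delta_0\},\qquad U_1=\{V\le\max(2c_0,16A_0C_1/c)\}.
\]
Let $\delta_1\le\delta_0$ be given by (A3) for a ball containing the $R$-neighbourhood of $U_1$. Take a Lipschitz function $0\le\zeta\le1$ with compact support that equals $1$ on this ball. Finally, set
\[
N=\frac{C_1+\delta_0}{\delta_1^2},\quad\beta(x,y)=N\zeta(x)\zeta(y)\sigma(y)^T(x-y),\quad\theta=\min\Big\{\frac12,\frac{\delta_1}{2C_1},\frac c{24C_1}\Big\},\quad A=\frac{A_0}\theta.
\]

By It\^o's formula, $d\log r_t=\ell_tdt+\xi_tdB^\pi_t$, where $\xi_t$ is $\xi$ evaluated at $(X_t,X'_t)$ and
\[
\ell_t\le\ell(X_t,X'_t),\qquad\ell(x,y):=\Lambda(x,y)-N\zeta(x)\zeta(y)|\sigma(y)^T\nu|^2.
\]
Hence the drift of $\Phi(X,X')$ is at most $r^\theta\Psi(X,X')$, where, with $V=V(x)$,
\[
\Psi=\theta(A+V)(\ell+\theta C_1)+c(c_0-V)+\theta C_1V.
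\]
Let $(x,y)\in\cD$. If $x\in U_k$, $k=0,1$, then $\ell\le-\delta_k$. Indeed, this follows from (A3) when $|\sigma(y)^T\nu|\le\delta_k$, and otherwise $\ell\le C_1-N\delta_1^2=-\delta_0$. We distinguish three cases.
\begin{itemize}
\item If $x\in U_0$, then $cc_0\le\delta_0A_0/4$ gives $\Psi\le-\frac12\delta_0\theta(A+V)+cc_0\le-\frac14\delta_0\theta(A+V)$.
\item If $x\in U_1\setminus U_0$, then $c(c_0-V)+\theta C_1V\le0$, so $\Psi\le-\frac12\delta_1\theta(A+V)$.
\item If $x\notin U_1$, then $\Psi\le2C_1A_0+3\theta C_1V-\frac c2V\le-\frac c4V\le-\frac c{4(A+1)}(A+V)$.
\end{itemize}
Thus the drift is at most $-\mu\Phi$ before $\tau$, for some $\mu>0$. The stopped process is a nonnegative local supermartingale, hence a supermartingale.
\end{proof}

We keep this $\beta$ and $\Phi$. The next lemma, proved in the appendix, describes the solution along the shifted trajectory.

\begin{lemma}\label{shift}
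Let $\varphi\in C_V$ and $Y'_t=S^{\epsilon,\lambda}_{T-t}\varphi(X'_t)$. Under $P$, on $[0,T]$,
\begin{equation}\label{Yp}
dY'_t=-[f_a(X'_t,Z'_t)+\gamma_a(\lambda+\epsilon Y'_t)]dt+Z'_t(dB_t+\beta_tdt)+dK'_t,
\end{equation}
where $K'$ is continuous and decreasing with $K'_0=0$. The variables $\sup|Y'|$, $K'_T$ and $(\int_0^T|Z'|^2dt)^{1/2}$ are $P^\pi$-integrable for every bounded $\pi$.
\end{lemma}

\begin{lemma}\label{step}
Let $T\le1$, $\varphi\in C_V$ and $u(t,\cdot)=S^{\epsilon,\lambda}_t\varphi$. Suppose that, for some $k\in\R$, $m\ge1$, $M\ge0$ and $0\le\psi\in C_V$,
\[
|u(t,\cdot)-k|+|\lambda+\epsilon u(t,\cdot)|\le mV\ \text{ for }t\le T,\qquad\varphi(x)-\varphi(y)\le M\Phi(x,y)+\psi(x)\ \text{ on }\cD.
\]
Then, on $\cD$,
\[
u(T,x)-u(T,y)\le(e^{-\mu T}M+Cm)\Phi(x,y)+e^{-\ug\epsilon T}\sup_{Q\in\cQ}E_Q[\psi(X^x_T)].
\]
\end{lemma}
\begin{proof}
Let $(Y,Z,K)$ solve \eqref{D} with $\Xi=\varphi(X_T)$. Choose $P\in\cP$ under which $K\equiv0$, and construct $X'$ and $(Y',Z',K')$ under this $P$. Take $|\pi|\le\kappa_a$ with $f_a(X,Z)-f_a(X,Z')=\langle\pi,Z-Z'\rangle$, and put $Q=P^\pi$. Then
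\[
d\big(I(Y-Y')\big)=-I[f_a(X,Z')-f_a(X',Z')+\langle Z',\beta\rangle]dt+I(Z-Z')dB^\pi-I\,dK'.
\]
For every stopping time $\varsigma\le T$, it follows that
\begin{equation}\label{key}
u(T,x)-u(T,y)\le E_Q\Big[I_\varsigma(Y_\varsigma-Y'_\varsigma)+\int_0^\varsigma(Cr_t+|\beta_t||Z'_t|)dt\Big].
\end{equation}
Take $\varsigma=\tau\wedge T$, and write $V^*=\sup_{t\le T}V(X_t)$ and $\|\cdot\|$ for the norm of $L^2(Q)$. By \eqref{lyap}, $\|V^*\|\le CV(x)$.

We first bound $z:=\|(\int_0^\varsigma|Z'|^2dt)^{1/2}\|$. By localization we may suppose it finite. On $[0,\varsigma]$ we have $|Y'-k|\le CmV^*$ and $dY'=e_tdt+Z'dB^\pi+dK'$, with $|e_t|\le C(mV^*+|Z'_t|)$. Solving for $K'$ gives $\|K'_\varsigma\|\le C(mV(x)+z)$. It\^o's formula for $(Y'-k)^2$ then yields
\[
\underline\sigma^2z^2\le E_Q\Big[Cm^2(V^*)^2+CmV^*\Big(\int_0^\varsigma|e_t|dt+|K'_\varsigma|\Big)\Big]\le CmV(x)(mV(x)+z).
\]
Hence $z\le CmV(x)$. Since $|\beta_t|\le Cr_t$, the estimate \eqref{rT} shows that the integral in \eqref{key} contributes at most $CmV(x)|x-y|$.

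On $\{\tau\le T\}$ we have $|Y_\tau-Y'_\tau|\le CmV^*$, and $Q(\tau\le T)\le C|x-y|^2$ by \eqref{rT}. So this event also contributes at most $CmV(x)|x-y|$. On $\{\tau>T\}$,
\[
I_T(Y_T-Y'_T)\le M\Phi(X_T,X'_T)+e^{-\ug\epsilon T}\psi(X_T),
\]
and Lemma \ref{coup} gives $E_Q[\Phi(X_T,X'_T)\mathbf 1_{\tau>T}]\le e^{-\mu T}\Phi(x,y)$. It remains to note that $V(x)|x-y|\le C\Phi(x,y)$ on $\cD$.
\end{proof}

We can now prove the uniform estimate on which the paper rests.

\begin{theorem}\label{unif}
Assume \emph{(A1)--(A3)}. There is $C$ such that, for all $\epsilon\in(0,1]$,
\[
|\epsilon v^\epsilon|+|v^\epsilon-v^\epsilon(0)|\le CV,\qquad|v^\epsilon(x)-v^\epsilon(y)|\le CV(x)|x-y|^\theta\quad\text{if }|x-y|\le1.
\]
\end{theorem}
\begin{proof}
Write $v=v^\epsilon$ and $m_0=\osc_{U_0}v$.

{\bf Continuity in terms of $m_0$:} By \eqref{out}, the first hypothesis of Lemma \ref{step} holds with $\varphi=v$, $\lambda=0$, $k=\min_{U_0}v$ and $m=m_0+C$. With the constant $C$ of that lemma, set
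\[
M=\frac{Cm}{1-e^{-\mu}},\qquad\omega=\sup_{\cD}\frac{(v(x)-v(y)-M\Phi(x,y))^+}{W_\epsilon(x)}.
\]
The number $\omega$ is finite because $v\in C_V$. Apply the lemma with $T=1$ and $\psi=\omega W_\epsilon$. Together with \eqref{We}, it gives $\omega\le e^{-\ug\epsilon/2}\omega$, so $\omega=0$. Thus, for some $C_*$ independent of $\epsilon$,
\begin{equation}\label{hol}
v(x)-v(y)\le C_*(1+m_0)\Phi(x,y)\quad\text{on }\cD.
\end{equation}
In view of \eqref{out}, it remains to bound $m_0$.

{\bf The bound for $m_0$:} Suppose $m_0>1$. Let $x$ and $y$ be points of $U_0$ at which $v$ attains its maximum and its minimum over $U_0$. For any $P\in\cP$ and $T>0$, Lemma \ref{coup} with $\pi=0$ gives
\[
P(\tau\le T)\le\frac{\Phi(x,y)}{R^\theta A}\le3^{-\theta}\Big(1+\frac\theta2\Big)=:1-p_0<1,\qquad E_P[\Phi(X_T,X'_T)\mathbf 1_{\tau>T}]\le Ce^{-\mu T}.
\]
So we can fix $T$, independently of $\epsilon$ and $P$, such that the event
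\[
\mathcal A=\{\tau>T,\ \Phi(X_T,X'_T)\le1/(2C_*)\}
\]
has $P(\mathcal A)\ge p_0/2$. Let $(v(X),Z,K)$ be the solution of \eqref{D} on $[0,T]$, and choose $P$ under which $K\equiv0$. With the constant $C$ of \eqref{out}, the variables
\[
\chi_1=v(x)-v(X_T)+CV(X_T),\qquad\chi_2=v(X'_T)-v(y)+CV(X'_T)
\]
are nonnegative. By \eqref{hol}, $\chi_1+\chi_2\ge(m_0-1)/2$ on $\mathcal A$.

Choose $\pi_1,\pi_2$, bounded by $\kappa_a$, with $f_a(X,Z)-f_a(X,0)=\langle\pi_1,Z\rangle$ and $f_a(X',Z')-f_a(X',0)=\langle\pi_2,Z'\rangle$. Let $Q_1=P^{\pi_1}$ and $Q_2=P^{\pi_2-\beta}$. Under $Q_2$ the drift of $X'$ is $b_a(X')+\sigma(X')\pi_2$, so \eqref{lyap} holds for $X'$ under $Q_2$. Recall that $|f_a(\cdot,0)+\epsilon\gamma_av|\le CV$. From \eqref{D} with $K\equiv0$, and from \eqref{Yp} with $K'$ decreasing, we get
\[
v(x)\le E_{Q_1}[v(X_T)]+C_T,\qquad v(y)\ge E_{Q_2}[v(X'_T)]-C_T.
\]
Hence $E_{Q_l}[\chi_l]\le C_T$ for $l=1,2$. By the Cauchy--Schwarz inequality,
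\[
\frac{p_0}2\sqrt{\frac{m_0-1}2}\le\sum_{l=1}^2E_P[\sqrt{\chi_l}]\le\sum_{l=1}^2E_{Q_l}[\chi_l]^{1/2}E_P\Big[\frac{dP}{dQ_l}\Big]^{1/2}\le C_T.
\]
This bounds $m_0$ independently of $\epsilon$.
\end{proof}

\section{Ergodic BSDEs driven by $G$-Brownian motion}
We now pass to the limit $\epsilon\to0$.

\begin{definition}
A solution of \eqref{E} is a quadruple $(Y,Z,K,\lambda)$ that satisfies the equation, with $\lambda\in\R$ and $(Y,Z,K)\in\mathfrak S^2_G(0,T)$ for all $T$. A Markovian solution is a pair $(v,\lambda)$, with $v$ continuous, such that for every $x$ there is a solution $(v(X^x),Z^x,K^x,\lambda)$.
\end{definition}

\begin{theorem}\label{main}
Assume \emph{(A1)--(A3)}. Then the $G$-EBSDE \eqref{E} has a Markovian solution $(v,\lambda)$ such that $v(0)=0$ and, for some $\theta\in(0,1)$,
\[
|v|\le CV,\qquad|v(x)-v(y)|\le CV(x)|x-y|^\theta\quad\text{if }|x-y|\le1.
\]
The function $v$ is a viscosity solution of $F(x,Dv,D^2v,\lambda)=0$. If, for some $x$, $(Y',Z',K',\lambda')$ is a solution with $|Y'_t|\le c'V(X^x_t)$ for a constant $c'$, then $\lambda'=\lambda$.
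\end{theorem}
\begin{proof}
{\bf Existence:} By Theorem \ref{unif} and the Arzel\`a--Ascoli theorem, there is a sequence $\epsilon_k\downarrow0$ such that $\epsilon_kv^{\epsilon_k}(0)\to\lambda$ and $v_k:=v^{\epsilon_k}-v^{\epsilon_k}(0)\to v$ locally uniformly. The limit $v$ has the stated bounds. Since $V\to\infty$, there are numbers $\iota_k\to0$ with
\[
|v_k-v|+|\epsilon_kv^{\epsilon_k}-\lambda|\le\iota_kV^2.
\]
The process $v_k(X^x)$ satisfies the equation of Lemma \ref{lin} with no discount and $\rho=\gamma_a\epsilon_kv^{\epsilon_k}(X^x)$. The process $S^{0,\lambda}_{T-t}v(X^x_t)$ satisfies it with $\rho=\gamma_a\lambda$. Applying that lemma in both directions, and using \eqref{lyap}, we obtain
\[
|v_k-S^{0,\lambda}_Tv|\le C_T\iota_kV^2.
\]
Thus $S_T^{0,\lambda}v=v$ for all $T$. By Lemma \ref{semi}, $v$ solves the PDE, and $v(X^x)$ is the first component of a solution of \eqref{E} on each $[0,T]$. The other components for different $T$ are consistent, by uniqueness in finite horizon.

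{\bf Uniqueness of $\lambda$:} Suppose $\lambda>\lambda'$. For each $T$, Lemma \ref{lin} and \eqref{lyap} give $Q\in\cQ$ with
\[
v(x)-Y'_0+\ug(\lambda-\lambda')T\le E_Q[v(X^x_T)-Y'_T]\le(C+c')(V(x)+c_0).
\]
This is false for large $T$. The case $\lambda<\lambda'$ is symmetric.
\end{proof}

Next we return to the setting of Hu and Wang. Besides (A1) and \eqref{B5}, their assumptions are equivalent to the following two, for which we keep their labels.
\begin{description}
\item[(B1)] $f(\cdot,0)$ and $g_{ij}(\cdot,0)$ are bounded.
\item[(B4)] For all $x,y\in\R^n$ and $a\in\Gamma$,
\[
\langle x-y,b_a(x)-b_a(y)\rangle+\tfrac12\tr[(\sigma(x)-\sigma(y))a(\sigma(x)-\sigma(y))^T]\le-\eta|x-y|^2.
\]
\end{description}
Define
\begin{equation}\label{eta}
\eta^*=\max\{\kappa_a|\xi|-\langle a\xi,\xi\rangle:\ a\in\Gamma,\ \xi\in\R^d,\ |\xi|\le\alpha_1\}.
\end{equation}
Then $0<\eta^*<\max\{1,\bar\sigma^2\}\alpha_1\alpha_2$, and $\eta^*\le\max\{1,\bar\sigma^4\}\alpha_2^2/(4\underline\sigma^2)$ for every $\alpha_1$.

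\begin{theorem}\label{sharp}
Fix $G$, $n$, $\gamma^1$, $\gamma^2$ and positive numbers $\alpha_1,\alpha_2,\eta$.
\begin{description}
\item[(i)] If $\eta>\eta^*$, then \emph{(A1), (B1)} and \emph{(B4)} imply \emph{(A2)} and \emph{(A3)}, with $V(x)=(1+|x|^2)^{p/2}$ for every small $p>0$. In particular, Theorem \ref{main} applies.
\item[(ii)] If $\eta\le\eta^*$, there are coefficients satisfying \emph{(A1), (B1)} and \emph{(B4)}, and a point $x$, such that $X^x$ is bounded and \eqref{E} has no solution with bounded $Y$, whether Markovian or not.
\end{description}
\end{theorem}
\begin{proof}
(i) By (B4), $\Lambda\le\eta^*-\eta<0$, which gives (A3). For $V=(1+|x|^2)^{p/2}$ and $\nu=x/|x|$ we have, as $|x|\to\infty$,
\[
DV=\frac{pV}{|x|}(\nu+o(1)),\qquad D^2V=\frac{pV}{|x|^2}\big(I_n+(p-2)\nu\nu^T+o(1)\big).
\]
The coefficients grow at most linearly, so
\[
\frac{\cL V(x)}{V(x)}\le p\Big(\Lambda(x,0)+\frac p2\bar\sigma^2\alpha_1^2\Big)+o(1).
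\]
For small $p$ the right side stays below a negative constant outside a ball. The remaining bounds in (A2) follow from (A1) and (B1).

(ii) It suffices to treat $\eta=\eta^*$ and $n=1$, since further coordinates with $dX^k=-\eta^*X^kdt$ can be added. Let $(a^*,\xi)$ attain the maximum in \eqref{eta}. Then $\xi\ne0$. Set
\begin{gather*}
\phi(x)=\min\{x^+,2\},\qquad s(x)=\min\{x^+,(2-x)^+\},\\
\sigma(x)=s(x)\xi^T,\qquad h_{ij}(x)=-\tfrac12\xi_i\xi_jx,\qquad b(x)=-\eta^*x-\phi(x)^2.
\end{gather*}
If $\kappa_{a^*}=\alpha_2$, take $f=\phi(x)+\alpha_2\langle z,\xi\rangle/|\xi|$ and $g=0$. Otherwise $\kappa_{a^*}=\alpha_2a^*_{kk}$ for some $k$. In that case take $f=\phi(x)$, $g_{kk}=\alpha_2\langle z,\xi\rangle/|\xi|$ and all other $g_{ij}=0$. In both cases
\[
f_a(x,0)=\phi(x),\qquad f_{a^*}(x,z)=\phi(x)+\langle\pi^*,z\rangle,\qquad\pi^*:=\kappa_{a^*}\xi/|\xi|.
\]
Assumptions (A1) and (B1) are clear. So is (B4), because $s$ is $1$-Lipschitz and $\phi^2$ is nondecreasing.

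Let $X=X^1$. The coefficients vanish at $0$, and on $[2,\infty)$ we have $\sigma=0$ and $b_a<0$. Hence $0<X\le2$. Put $\vartheta_t=s(X_t)/X_t\in[0,1]$. Under $P^\pi\in\cQ$,
\begin{equation}\label{log}
d\log X_t=\ell_tdt+\vartheta_t\xi\,dB^\pi_t,\qquad\ell_t=-\eta^*-X_t-\tfrac12(1+\vartheta_t^2)\langle a_t\xi,\xi\rangle+\vartheta_t\langle\xi,\pi_t\rangle.
\end{equation}
The definition of $\eta^*$, applied to the vector $\vartheta_t\xi$, gives $\ell_t\le-X_t$. Suppose that $(Y,Z,K,\lambda)$ is a solution with $|Y|\le M$.

{\bf The case $\lambda>0$:} For $p\in(0,1]$, the drift of $X^p$ is at most $p(-X^{1+p}+Cp)$ by \eqref{log}. Thus $E_Q[\int_0^TX_t^{1+p}dt]\le2/p+CpT$ for all $Q\in\cQ$. Comparing $Y$ with the zero triple by Lemma \ref{lin}, we find $Q\in\cQ$ such that
\[
\ug\lambda\le\frac{2M}T+\frac1TE_Q\Big[\int_0^TX_tdt\Big]\le\frac{2M}T+\Big(\frac2{pT}+Cp\Big)^{1/(1+p)}.
\]
Letting $T\to\infty$ and then $p\to0$ gives a contradiction.

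{\bf The case $\lambda\le0$:} Take $a_t\equiv a^*$ and $\pi\equiv\pi^*$. Then $dY=-(X+\gamma_{a^*}\lambda)dt+ZdB^\pi+dK$ with $\gamma_{a^*}\lambda\ge0$, so $E_{P^\pi}[\int_0^TX_tdt]\le2M$ for all $T$. Under $P^\pi$, $X$ is a classical diffusion whose coefficients do not depend on $T$. For this diffusion on $[0,\infty)$, we conclude that $\int_0^\infty X_tdt<\infty$ almost surely.

For the present choice of $(a,\pi)$ we have $\ell_t=-X_t$ whenever $X_t\le1$. Hence $|\ell_t|\le CX_t$ for all $t$, and $\int_0^\infty|\ell_t|dt<\infty$. Since $\log X\le\log2$, almost every path of the continuous martingale in \eqref{log} is bounded above, and therefore converges. Thus $X_t$ has a positive limit, which contradicts $\int_0^\infty X_tdt<\infty$.
\end{proof}

\begin{remark}{\upshape
The example in (ii) satisfies (A2) and $\Lambda\le0$. So the conclusion $\Lambda\le-\delta$ in (A3) cannot be weakened to $\Lambda\le0$. For an individual equation, (A2) and (A3) are sufficient conditions only.}
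\end{remark}

\begin{remark}{\upshape
The Lipschitz continuity of $v$ obtained in \cite{HW} is also recovered. Assume (B1) and (B4) with $\eta>\eta^{**}:=\max\{\kappa_a|\xi|-\frac12\langle a\xi,\xi\rangle:a\in\Gamma,|\xi|\le\alpha_1\}$, which is weaker than \eqref{B5}. The derivation of \eqref{key} is valid for $\beta=0$ and any $\varsigma=T$. In that case It\^o's formula gives $E_Q[r_t]\le e^{-(\eta-\eta^{**})t}|x-y|$. Taking $\varphi=v^\epsilon$ and letting $T\to\infty$, we get $v^\epsilon(x)-v^\epsilon(y)\le C|x-y|/(\eta-\eta^{**})$.}
\end{remark}

\section{Applications}
\subsection{Uniqueness and large time behaviour}
Let $(v,\lambda)$ be given by Theorem \ref{main}, and write $S_t=S^{0,\lambda}_t$. If $\gamma^1=-1$ and $\gamma^2=0$, then $S_t\varphi=u(t,\cdot)-\lambda t$, where $u(t,\cdot)=S_t^{0,0}\varphi$ solves $\partial_tu=F(x,Du,D^2u,0)$. Dissipativity alone does not determine $v$ up to a constant.

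\begin{example}{\upshape
Let $n=d=1$, $\Gamma=[\underline\sigma^2,\bar\sigma^2]$ with $\underline\sigma<\bar\sigma$, and $\sigma=g=0$. Choose a constant $h$ and $b(x)=-x+\mathrm{const}$ such that $\{b_a(x):a\in\Gamma\}=[-x-1,-x+1]$. Let $f(x)=-((1-x^2)^+)^2$. Then (B1), (B4) and \eqref{B5} hold for small $\alpha_1$. The bounded $C^1$ functions $v_\pm$ with $v_\pm'(x)=\pm(1-x^2)^+(1\pm x)$ both solve $|v'|-xv'+f=0$. By the chain rule, both are Markovian solutions, with $\lambda=0$, $Z=0$ and $dK=hv_\pm'(X)d\langle B\rangle-2G(hv'_\pm(X))dt$. Their difference is not constant.}
\end{example}

We therefore add an accessibility condition.
\begin{description}
\item[(A4)] There is $x_*\in\R^n$ with the following property. For each open ball $O$ centred at $x_*$ and each compact set $U$, there is $T>0$ such that $\inf\{P(X^x_T\in O):P\in\cP,\ x\in U\}>0$.
\end{description}

\begin{theorem}\label{large}
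Assume \emph{(A1)--(A3)}, and let $\varphi\in C_V$.
\begin{description}
\item[(i)] $|S_t\varphi-v|\le C_\varphi V$ for all $t\ge0$.
\item[(ii)] If \emph{(A4)} holds, then $S_t\varphi-v$ converges locally uniformly to a constant $k_\varphi$ as $t\to\infty$. Every Markovian solution $(v',\lambda')$ with $v'\in C_V$ has $\lambda'=\lambda$, and $v'-v$ is constant.
\item[(iii)] If moreover $\sigma(x_*)\sigma(x_*)^T$ is invertible, there is $\mu_0>0$, independent of $\varphi$, such that
\[
|S_t\varphi-v-k_\varphi|\le C_\varphi e^{-\mu_0t}V.
\]
\end{description}
\end{theorem}
\begin{proof}
Let $w(t,x)=S_t\varphi(x)-v(x)$. By Lemma \ref{lin}, for all $t,s\ge0$ and $x$, each of the two processes $(\pm w(t+s-s',X^x_{s'}))_{s'\le s}$ is a submartingale under some element of $\cQ$. In particular,
\begin{equation}\label{dom}
\pm w(t+s,x)\le\sup_{Q\in\cQ}E_Q[\pm w(t,X^x_s)].
\end{equation}
With \eqref{lyap}, this proves (i). For $\iota\in(0,1]$, define
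\[
[w(t)]_\iota=\min_{k\in\R}\sup_x\frac{|w(t,x)-k|}{1+\iota V(x)}\ge[w(t)]_1.
\]
If $k$ attains this minimum, then \eqref{dom} and \eqref{lyap} give
\begin{equation}\label{stab}
|w(t+s,\cdot)-k|\le[w(t)]_\iota(1+\iota V_s),\qquad s\ge0.
\end{equation}
Consequently, if $\inf_t[w(t)]_1=0$, then $w(s,0)$ converges to some $k_\varphi$, and
\begin{equation}\label{conv}
|w(s,\cdot)-k_\varphi|\le C[w(t)]_1V\quad\text{for all }s\ge t.
\end{equation}

{\bf A contraction:} We claim that for each ball $O$ centred at $x_*$ there are $T>0$, $\iota\in(0,1]$ and $q<1$, independent of $\varphi$ and $t$, such that
\begin{equation}\label{claim}
\osc_Ow(t+1,\cdot)\le\tfrac12[w(t)]_\iota\quad\Longrightarrow\quad[w(t+1+T)]_\iota\le q[w(t)]_\iota.
\end{equation}
Let $U=\{V\le8c_0/(1-e^{-c})\}$. For $Q=P^\pi$ and an event $\mathcal A$ we have $P(\mathcal A)^2\le Q(\mathcal A)E_P[dP/dQ]$. So (A4) gives $T$ and $p_1\in(0,1]$ with $Q(X^x_T\in O)\ge p_1$ for all $x\in U$ and $Q\in\cQ$. Set $\iota=p_1/(8c_0)$.

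Inequality \eqref{dom} is preserved by nonconstant affine changes of $w$, including a change of sign. We may therefore suppose that $[w(t)]_\iota=1$, $|w(t,\cdot)|\le1+\iota V$ and $w(t+1,x_*)\le0$. The hypothesis of \eqref{claim} then gives $w(t+1,\cdot)\le1+\iota V_1-\frac12\mathbf 1_O$. By \eqref{dom},
\[
-1-\iota(e^{-c}V+c_0)\le w(t+1+T,\cdot)\le1+\iota(e^{-c}V+c_0)-4c_0\iota\mathbf 1_U.
\]
Outside $U$ we have $4c_0\le\frac12(1-e^{-c})V$. Hence, both on and outside $U$,
\[
|w(t+1+T,\cdot)+2c_0\iota|\le1-c_0\iota+\tfrac12(1+e^{-c})\iota V.
\]
This proves \eqref{claim} with $q=\max\{1-c_0\iota,\frac12(1+e^{-c})\}$.

{\bf Proof of (ii):} First let $\varphi$ be bounded and Lipschitz. By (i), Lemma \ref{step} applies on consecutive time intervals with $\epsilon=0$, $\psi=0$ and a fixed $m$. Iterating it gives $S_t\varphi(x)-S_t\varphi(y)\le C_\varphi\Phi(x,y)$ on $\cD$ for all $t$. So the functions $w(t,\cdot)$ are equicontinuous. Suppose that $\Delta:=\inf_t[w(t)]_1>0$, and choose $O$ with $\osc_Ow(t,\cdot)\le\Delta/2$ for all $t$. Then \eqref{claim} applies at every time, so $[w(j(1+T))]_\iota\to0$ as $j\to\infty$. This is a contradiction. Hence $\Delta=0$, and \eqref{conv} gives the convergence.

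For general $\varphi$, note that
\[
\cL V^p\le pc(c_0-V)V^{p-1}+Cp(p-1)V^p.
\]
For some $p>1$, therefore, $E_Q[V(X^x_t)^p]\le CV(x)^p$ for all $t$ and $Q\in\cQ$. Choose bounded Lipschitz $\varphi_k$ with $|\varphi-\varphi_k|\le\iota_kV^p$ and $\iota_k\to0$. By \eqref{contr}, $|S_t\varphi-S_t\varphi_k|\le C\iota_kV^p$ for all $t$, and the convergence for $\varphi$ follows. Finally, a Markovian solution with $v'\in C_V$ has $\lambda'=\lambda$ by Theorem \ref{main}. Then $S_tv'=v'$, so $v'-v=k_{v'}$.

{\bf Proof of (iii):} Both $w$ and $-w$ are viscosity subsolutions of $\partial_tw\le\cL w$. Otherwise a smooth $\phi$ would touch one of them from above at some $(t_0,x_0)$, with $\partial_t\phi>\cL\phi$ nearby. Then $\phi(t_0-s,X^{x_0}_s)$ would have strictly negative drift under every $Q\in\cQ$ until it leaves a neighbourhood. This contradicts the submartingale property above.

On a small ball $O_0$ centred at $x_*$, the operator $\cL$ is uniformly elliptic with bounded coefficients. The Krylov--Safonov estimate for viscosity solutions of the two extremal inequalities (see \cite{KS} and \cite[Section 5]{CKS}) gives $\alpha>0$ and $C$ such that, for $x$ in the concentric ball of half the radius and every constant $k$,
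\[
|w(t+1,x)-w(t+1,x_*)|\le C|x-x_*|^\alpha\sup_{[t,t+1]\times O_0}|w-k|.
\]
By \eqref{stab}, the supremum is at most $C[w(t)]_\iota$ for a suitable $k$, with $C$ independent of $\iota\le1$. So there is a fixed ball $O$ for which the hypothesis of \eqref{claim} always holds. Thus $[w(j(1+T))]_\iota\le q^j[w(0)]_\iota$, and \eqref{conv} completes the proof.
\end{proof}

\subsection{Non-degenerate equations and Langevin dynamics}
We end with a class of equations that need no relation between $\alpha_1$, $\alpha_2$ and the dissipativity on bounded sets. Write $x=(x^1,x^2)\in\R^k\times\R^{n-k}$ with $1\le k\le n$, and $b=(b^1,b^2)$.
\begin{description}
\item[(A5)] The first $k$ rows of $\sigma(x)$ are linearly independent for each $x$, and the last $n-k$ rows of $\sigma$ and of each $h_{ij}$ vanish. For some $\eta_0>0$,
\[
\langle x^2-y^2,b^2(x^1,x^2)-b^2(x^1,y^2)\rangle\le-\eta_0|x^2-y^2|^2.
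\]
\end{description}
When $k=n$, this says only that $\sigma\sigma^T$ is invertible everywhere. The following lemma is proved in the appendix.

\begin{lemma}\label{block}
Assumptions \emph{(A1)} and \emph{(A5)} imply \emph{(A4)}. They also imply \emph{(A3)} after $x^1$ is multiplied by a small constant.
\end{lemma}

An invertible linear change of variables preserves (A1), (A2), (A4) and the conclusions of our theorems. This gives the following result.

\begin{corollary}\label{cor}
Under \emph{(A1), (A2)} and \emph{(A5)}, the $G$-EBSDE \eqref{E} has a Markovian solution $(v,\lambda)$ with $v\in C_V$, unique up to adding a constant to $v$. For each $\varphi\in C_V$, $S_t\varphi-v$ converges locally uniformly to a constant. If $k=n$, the convergence is exponential.
\end{corollary}

For instance, if $\sigma(x)=o(|x|)$ and $\limsup_{|x|\to\infty}\max_a\langle x,b_a(x)\rangle/|x|^2<0$, then (A2) holds with $V=(1+|x|^2)^{1/2}$ for all $f,g$ satisfying (A1). The case $k=n$ is close to \cite{BC,HL,ZZ2}. The case $k<n$ includes the following example.

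\begin{example}{\upshape
Consider the Langevin equation for $x=(q,p)\in\R^k\times\R^k$,
\[
dq=p\,dt,\qquad dp=(-p-q+b_0(q,p))dt+h^0_{ij}(q,p)d\langle B^i,B^j\rangle+\sigma_0(q,p)dB.
\]
Suppose that $b_0$, $h^0_{ij}$ and $\sigma_0$ are Lipschitz and $o(|x|)$, and that $\sigma_0\sigma_0^T$ is invertible. This allows potentials with any number of wells. The linear part $J$ of the drift is a stable matrix, so there is $H>0$ with $HJ+J^TH=-I_{2k}$. Then (A2) holds with $V=(1+\langle Hx,x\rangle)^{1/2}$. In the variables $x^1=q+p$, $x^2=q$, familiar from \cite{EGZ}, we have $b^2=x^1-x^2$, so (A5) holds. Thus Corollary \ref{cor} applies for all Lipschitz $f$ and $g$.}
\end{example}

\begin{remark}{\upshape
We obtain no rate of convergence when $\sigma$ degenerates at $x_*$. In particular, we do not know whether the convergence in the last example is exponential.}
\end{remark}

\appendix
\renewcommand\thesection{Appendix}
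\section{ }
\renewcommand\thesection{A}

\subsection{The proof of Lemma \ref{semi}}
\begin{proof}
Choose bounded Lipschitz $\varphi_k$ with $|\varphi-\varphi_k|\le\iota_kV^2$ and $\iota_k\to0$. By \eqref{lyap} with $\pi=0$, $\varphi_k(X^x_T)\to\varphi(X^x_T)$ in every $L^p_G(\Omega_T)$. So Theorem \ref{FK} gives the solution. Lemma \ref{lin}, applied in both directions to two solutions, gives \eqref{contr}. Applied to a solution and the zero triple, it gives \eqref{zero}.

By \eqref{contr} and \eqref{lyap}, $|S_t\varphi_k-S_t\varphi|\le C_T\iota_kV^2$ for $t\le T$. Hence $u$ is continuous, and it is a viscosity solution by stability under locally uniform limits. The bounds \eqref{contr} and \eqref{zero} show that $S_t\varphi\in C_V$. The identity $Y_t=u(T-t,X^x_t)$ passes to the limit by the estimate in Theorem \ref{FK}. Uniqueness on $[0,t]$ then yields $S_T\varphi=S_tS_{T-t}\varphi$.
\end{proof}

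\subsection{The proof of Lemma \ref{shift}}
\begin{proof}
Let $\tilde B=B+\int_0^{\cdot\wedge T}\beta_tdt$ and $\tilde P=P^{-\beta}$. Under $\tilde P$, $\tilde B$ is a martingale with quadratic variation $\int a\,dt$, so its law belongs to $\cP$. Let $(Y^y,Z^y,K^y)$ solve \eqref{D} with initial point $y$ and $\Xi=\varphi(X^y_T)$. The processes $X^y,Y^y,Z^y,K^y$ are defined quasi-surely, so their compositions with $\tilde B$ are defined $\tilde P$-almost surely. These compositions satisfy the forward and backward equations driven by $\tilde B$, because the stochastic integrals are $L^2_G$-limits of integrals of simple processes.

By pathwise uniqueness, $X^y\circ\tilde B=X'$ on $[0,T]$, and by Lemma \ref{semi}, $Y^y\circ\tilde B=Y'$. Since $P$ and $\tilde P$ are equivalent, \eqref{Yp} holds with $Z'=Z^y\circ\tilde B$ and $K'=K^y\circ\tilde B$. The three variables in the statement are square integrable under $\tilde P$, and so is $dP^\pi/d\tilde P$.
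\end{proof}

\subsection{The proof of Lemma \ref{block}}
\begin{proof}
Replace $x^1$ by $\iota x^1$, with $\iota\in(0,1]$, and write $\nu=(\nu^1,\nu^2)$ in the new variables. Then
\[
|\Sigma|\le\alpha_1(|\nu^1|+\iota),\qquad|\xi|\le C|\nu^1|,\qquad\frac1r\langle\nu,b_a(x)-b_a(y)\rangle\le-\eta_0+C_\iota|\nu^1|.
\]
Hence $\Lambda\le-\eta_0+C\iota^2+C_\iota|\nu^1|$. Fix $\iota$ with $C\iota^2\le\eta_0/2$. On each ball, $|\sigma(y)^T\nu|$ is at least a positive multiple of $|\nu^1|$. This gives (A3).

For (A4), let $x^2_*$ be the zero of the continuous, strongly dissipative map $b^2(0,\cdot)$, and put $x_*=(0,x^2_*)$. Fix $O$ and $U$, and let $x\in U$ and $P\in\cP$. Write $X^x=(X^1,X^2)$ and $H_t=X^1_t-(1-t)^+x^1$. Let $\varsigma$ be the first time at which $|H|=\varrho$, where $\varrho\in(0,1]$. Before $\varsigma$,
\[
\frac d{dt}|X^2_t-x^2_*|\le-\eta_0|X^2_t-x^2_*|+L\big(\varrho+|x^1|\mathbf 1_{t\le1}\big).
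\]
So $X^x$ stays in a fixed compact set before $\varsigma$. If $\varrho$ is small and $T$ is large, depending only on $O$ and $U$, then $X^x_T\in O$ on $\{\varsigma>T\}$.

Before $\varsigma$, the process $H$ has bounded drift and a bounded, uniformly elliptic covariance. Let $J=\varrho^2-|H|^2$. For some $c'>0$, the drift of $J^2$ is at least
\[
c'|H|^2-C_UJ=c'\varrho^2-(C_U+c')J\ge-C'J^2,
\]
where $C'$ depends on $U$ and $\varrho$. Thus $e^{C'(t\wedge\varsigma)}J^2_{t\wedge\varsigma}$ is a submartingale. It starts at $\varrho^4$ and vanishes at $\varsigma$, so $P(\varsigma>T)\ge e^{-C'T}$.
\end{proof}

\end{document}
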